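\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{center}
{\Large\bf Vertex operator algebras, Galois descent and dual pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a simple vertex operator algebra $V$, and let $\cS$ be a finite $G$-stable set of inequivalent irreducible $V$-modules. Dong and Yamskulna proved that $V^G$ and the generalized twisted double $A_\alpha(G,\cS)$ form a dual pair on the sum of these modules. We give a short, self-contained proof by Galois descent. One interpolation identity, based on locality, shows that every nonzero $G$-equivariant $V$-module has a nonzero fixed vector. This gives a bijection between two sets of submodules, and the theorem follows by counting them.
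\end{abstract}

\section{Introduction}

Let $G$ be a finite group of automorphisms of a simple vertex operator algebra $V$ (see [B], [FLM]). A basic question in orbifold theory is how an irreducible $V$-module decomposes over the fixed point subalgebra $V^G$. For the module $V$ itself the answer is the duality of Schur--Weyl type found in [DM] and [DLM]. The general answer is the main theorem of [DY]. Given a finite $G$-stable set $\cS$ of inequivalent irreducible $V$-modules, a finite dimensional semisimple algebra $A=A_\alpha(G,\cS)$ acts on $\M=\bigoplus_{M\in\cS}M$ and commutes with $V^G$. The theorem says that every simple $A$-module occurs in $\M$, and that the multiplicity spaces are irreducible and pairwise inequivalent $V^G$-modules. In this paper we give a simpler proof of it (Theorem \ref{main}).

The proof in [DY] rests on the higher Zhu algebras $A_n(V)$. Twisted versions of these algebras are used in [Y], together with skew group algebras, and in [MT]. The simplest earlier proof known to us is that of Dong, Ren and Yang [DRY], which also covers vertex algebras and certain twisted modules and is extended in [T]. It replaces $A_n(V)$ by the Jacobson density theorem. Like [DY], it goes in three stages: first $V$, then one $G$-stable module, then $\M$. Already in the first stage, the occurrence of all simple $G$-modules needs a separate argument. One proves that the maps
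\[
v^n\otimes\cdots\otimes v^0\mapsto Y(v^n,z_n)\cdots Y(v^1,z_1)v^0
\]
are injective, and applies Burnside's theorem on the tensor powers of a faithful representation.

Our proof has one stage. It needs no Zhu algebra, density theorem, injectivity theorem or tensor powers, and it does not use the case $\M=V$. More explicitly, for a finite dimensional $A$-module $W$ we consider the $V$-module $P=\Hom_{\C\cS}(W,\M)$. The cocycle $\alpha$ cancels on $P$, so $G$ acts linearly, and $P^G$ is the multiplicity space $\Hom_A(W,\M)$. We establish bijections
\[
\{A\text{-submodules of }W\}\leftrightarrow
\{G\text{-stable }V\text{-submodules of }P\}\leftrightarrow
\{V^G\text{-submodules of }P^G\}.
\]
A simple module has exactly two submodules, and a sum of two inequivalent simple modules has exactly four. So occurrence, irreducibility and inequivalence all follow at once.

The first bijection comes from Schur's lemma. The second is an analogue of Galois descent for vector spaces. Its main ingredient is Lemma \ref{key}, which adapts to vertex operators the classical interpolation argument separating the elements of a Galois group (cf.\ [CHR]). This use of locality and the reduction above are our contribution. The other ideas have precedents. Generating a $V$-module from a $V^G$-submodule and projecting back goes back to [DM]; see also [ALPY, Sections 4 and 5], where the graph of an isomorphism is used to prove inequivalence for cyclic $G$. Taking fixed points of equivariant modules is familiar from the categorical orbifold theory of [K] and [Mc], which assumes a tensor category of $V^G$-modules.

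Section 2 treats the algebra $A_\alpha(G,\cS)$, and Section 3 proves the standard facts on $V$-modules that we need. Galois descent is established in Section 4 and the duality theorem in Section 5. Apart from the axioms for vertex operator algebras and their modules, we use only elementary facts about semisimple algebras and modules. All vector spaces are over $\C$.

\section{The algebra $A_\alpha(G,\cS)$}

In this section we recall the generalized twisted double and find its simple modules. The classification is that of [DY], with a shorter proof.

Let $G$ be a finite group and $\cS$ a finite right $G$-set. Fix numbers $\alpha_s(g,h)\in\C^*$ for $s\in\cS$ and $g,h\in G$, such that $\alpha_s(g,1)=\alpha_s(1,g)=1$ and
\begin{equation}\label{cocycle}
\alpha_{sk^{-1}}(g,h)\,\alpha_s(gh,k)=\alpha_s(h,k)\,\alpha_s(g,hk).
\end{equation}
The algebra $A=A_\alpha(G,\cS)$ has basis $g\otimes e(s)$ ($g\in G$, $s\in\cS$) and product
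\[
(g\otimes e(s))(h\otimes e(t))=\delta_{sh,t}\,\alpha_t(g,h)\,gh\otimes e(t).
\]
The associative law for three basis vectors is either $0=0$ or (\ref{cocycle}). The elements $e(s)=1\otimes e(s)$ are orthogonal idempotents with sum $1$, and they span a semisimple subalgebra $\C\cS$. Put $\bar g=\sum_s g\otimes e(s)$ and $\alpha(g,h)=\sum_s\alpha_s(g,h)e(s)$. Then $\alpha(g,h)$ is a unit of $\C\cS$, and
\begin{equation}\label{rel}
\bar g\,e(s)=g\otimes e(s)=e(sg^{-1})\,\bar g,\qquad
\bar g\,\bar h=\overline{gh}\,\alpha(g,h),\qquad \bar 1=1.
\end{equation}
So the $\bar g$ are invertible, normalize $\C\cS$, and generate $A$ together with $\C\cS$.

\begin{lem}\label{conj}
For $A$-modules $W$ and $N$, the formula $g\cdot f=\bar g f\bar g^{-1}$ defines a linear action of $G$ on $\Hom_{\C\cS}(W,N)$. The space of fixed points is $\Hom_A(W,N)$.
\end{lem}

\begin{proof}
The map $g\cdot f$ is $\C\cS$-linear because $\bar g$ normalizes $\C\cS$. We have $g\cdot(h\cdot f)=(gh)\cdot f$ because $f$ commutes with $\alpha(g,h)$. Finally, $f$ is fixed exactly when it commutes with every $\bar g$.
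\end{proof}

For $s\in\cS$ with stabilizer $G_s$, set $D(s)=Ae(s)$ and $S(s)=e(s)Ae(s)$. The algebra $S(s)$ has basis $g\otimes e(s)$ ($g\in G_s$) and is the twisted group algebra $\C^{\alpha_s}[G_s]$. Let $s_j$ ($j\in J$) represent the orbits of $G$ on $\cS$, and let $W_\lambda$ ($\lambda\in\Lambda_j$) represent the simple $S(s_j)$-modules. Put
\[
W_{j,\lambda}=\Ind_{S(s_j)}^{D(s_j)}W_\lambda=D(s_j)\otimes_{S(s_j)}W_\lambda .
\]
Since $\Hom_A(Ae(s),N)=e(s)N$, adjunction gives
\begin{equation}\label{adj}
\Hom_A(W_{j,\lambda},N)\cong\Hom_{S(s_j)}(W_\lambda,e(s_j)N),
\end{equation}
naturally in the $A$-module $N$.

\begin{prop}\label{simple}
The algebra $A$ is semisimple, and the $W_{j,\lambda}$ $(j\in J,\ \lambda\in\Lambda_j)$ list its simple modules without repetition.
\end{prop}

\begin{proof}
For any $A$-module $W$ the functor $\Hom_A(W,-)=\Hom_{\C\cS}(W,-)^G$ is exact, as $\C\cS$ is semisimple and $G$ is finite. Hence $A$ is semisimple, and $A=\prod_W\End W$ with $W$ running over the simple modules.

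For $e=e(s)$ we get $eAe=\prod_W\End(eW)$ and $Ae=\prod_W\Hom(eW,W)$. So the nonzero spaces $eW$ list the simple $eAe$-modules without repetition, and for these $Ae\otimes_{eAe}eW\cong W$. It remains to see that a simple $W$ has $e(s_j)W\ne0$ for exactly one $j$. By (\ref{rel}), $\bar g$ maps $e(s)W$ bijectively onto $e(sg^{-1})W$. Thus the sum of the $e(s)W$ over any orbit is a submodule, and $\{s\mid e(s)W\neq0\}$ is a single orbit.
\end{proof}

\section{Modules for vertex operator algebras}

From now on $V=(V,Y,\mathbf 1,\omega)$ is a simple vertex operator algebra, so $V$ is irreducible as a module over itself. In this section we fix terminology and prove two well-known lemmas.

A \emph{weak $V$-module} is a vector space $P$ with operators $Y_P(v,z)=\sum_{n\in\Z}v_nz^{-n-1}$, linear in $v\in V$, such that $Y_P(\mathbf 1,z)=1$, each $Y_P(v,z)w$ lies in $P((z))$, and the Jacobi identity holds. In components this identity reads
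\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom ki(u_{l+i}v)_{k+n-i}w
=\sum_{i\ge0}(-1)^i\binom li\bigl(u_{k+l-i}v_{n+i}w-(-1)^lv_{n+l-i}u_{k+i}w\bigr)
\end{equation}
for $u,v\in V$, $w\in P$ and $k,l,n\in\Z$. If $l\geq 0$ is so large that $u_mv=0$ for all $m\ge l$, the left side vanishes. This gives \emph{locality}:
\begin{equation}\label{local}
(z_1-z_2)^l\,[Y_P(u,z_1),Y_P(v,z_2)]=0.
\end{equation}

A \emph{$V$-module} is a weak module which is a direct sum of finite dimensional eigenspaces $P_c$ ($c\in\C$) of $L(0)=\omega_1$, with $P_{c+n}=0$ for fixed $c$ and all sufficiently negative integers $n$. A weak submodule of a $V$-module is stable under $L(0)$, so it is again a $V$-module. An endomorphism of an irreducible $V$-module preserves each $P_c$, so it has an eigenvalue and is a scalar. This is Schur's lemma.

Part 1) of the next lemma is from [DM] and [L]. For part 2) see [DL, Proposition 11.9].

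\begin{lem}\label{basic}
Let $P$ be a weak $V$-module.

1) For any subset $X\subset P$, the span $V\cdot X$ of the vectors $v_nw$ $(v\in V,\ n\in\Z,\ w\in X)$ is a submodule containing $X$.

2) If $0\ne v\in V$ and $0\ne w\in P$, then $Y_P(v,z)w\ne0$.
\end{lem}

\begin{proof}
Given $u,v\in V$ and $w\in P$, fix $k$ such that $u_mw=0$ for $m\ge k$. Then (\ref{jacobi}) becomes
\begin{equation}\label{triangle}
\sum_{i\ge0}\binom ki(u_{l+i}v)_{k+n-i}w=\sum_{i\ge0}(-1)^i\binom li u_{k+l-i}v_{n+i}w
\qquad(l,n\in\Z).
\end{equation}

1) Let $w\in X$. Then $w=\mathbf 1_{-1}w$ and the left side of (\ref{triangle}) lie in $V\cdot X$. Since $v_nw=0$ for large $n$, descending induction on $n$ shows that $u_{k+l}v_nw\in V\cdot X$ for all $l$ and $n$.

2) Let $I=\{v\in V\mid Y_P(v,z)w=0\}$. For $v\in I$ the right side of (\ref{triangle}) vanishes. Since $u_lv=0$ for large $l$, descending induction on $l$ shows that $u_lv\in I$ for all $l$. So $I$ is a submodule of $V$. It does not contain $\mathbf 1$, hence it is zero.
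\end{proof}

\begin{lem}\label{schur}
Let $\cS$ be a finite set of inequivalent irreducible $V$-modules, and let $U_M$ $(M\in\cS)$ be finite dimensional vector spaces. The submodules of $P=\bigoplus_M U_M\otimes M$ are precisely the sums $\bigoplus_M U'_M\otimes M$, where each $U'_M$ is a subspace of $U_M$.
\end{lem}

\begin{proof}
Since $P$ is completely reducible, any submodule is a sum of images of homomorphisms $M\to P$ with $M\in\cS$. By Schur's lemma such a homomorphism has the form $w\mapsto\xi\otimes w$ with $\xi\in U_M$.
\end{proof}

\section{Galois descent}

In the remaining sections $G$ is a finite group of automorphisms of $V$. Automorphisms fix $\mathbf 1$ and $\omega$, so $V^G$ is a vertex operator subalgebra with the same $L(0)$. Here we compare an equivariant $V$-module with its space of fixed points.

\begin{de}
A \emph{$(V,G)$-module} is a weak $V$-module $P$ with a linear action of $G$ such that $gY_P(v,z)=Y_P(gv,z)g$ for all $g\in G$ and $v\in V$.
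\end{de}

For such $P$ the space $P^G$ is a weak $V^G$-module. The following lemma is the key step.

\begin{lem}\label{key}
If $P$ is a nonzero $(V,G)$-module, then $P^G\ne0$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_r$ be the nonidentity elements of $G$. Choose $u^i\in V$ with $g_iu^i\ne u^i$, and choose $0\ne w\in P$. Write $Y_i(v)=Y_P(v,z_i)$ and consider
\[
F=\sum_{g\in G}Y_1(gu^1-g_1u^1)\cdots Y_r(gu^r-g_ru^r)\,gw .
\]
In the term with $g=g_i$ the $i$-th factor is zero. Only $g=1$ remains, so
\[
F=Y_1(u^1-g_1u^1)\cdots Y_r(u^r-g_ru^r)\,w .
\]
Applying Lemma \ref{basic} 2) $r$ times, from right to left, we find a nonzero coefficient of $F$.

Take $l$ such that (\ref{local}) holds for every pair among the finitely many vectors $gu^i$, and put $p=\prod_{i<j}(z_i-z_j)^l$. The series $F$ lies in $P((z_1))\cdots((z_r))$, which is a vector space over the field $\C((z_1))\cdots((z_r))$. Therefore $pF\neq0$.

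Now expand each factor in the definition of $F$ as $Y_i(gu^i)-Y_i(g_iu^i)$. After multiplication by $p$ the vertex operators may be reordered freely. We move the operators $Y_i(g_iu^i)$, which do not depend on $g$, to the left, and use $Y_i(gu^i)g=gY_i(u^i)$ on the others. The result is
\begin{equation}\label{interp}
pF=p\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\prod_{i\in I}Y_i(g_iu^i)
\Bigl(\sum_{g\in G}g\prod_{i\notin I}Y_i(u^i)\,w\Bigr),
\end{equation}
with each product taken in increasing order of $i$. All coefficients of the series in large parentheses lie in $P^G$. As $pF\ne0$, one of them is nonzero.
\end{proof}

\begin{rem}
For a group $G=\{1,g\}$ of order two, (\ref{interp}) is just
\[
Y_P(u-gu,z)w=(1+g)Y_P(u,z)w-Y_P(gu,z)(1+g)w .
\]
\end{rem}

\begin{thm}\label{descent}
Let $P$ be a $(V,G)$-module. Then $Q\mapsto Q^G$ is a bijection from the $G$-stable $V$-submodules of $P$ to the $V^G$-submodules of $P^G$. Its inverse is $X\mapsto V\cdot X$.
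\end{thm}

\begin{proof}
Let $\pi=\frac1{|G|}\sum_{g\in G}g$, which projects any $G$-module onto its fixed points.

Let $X$ be a $V^G$-submodule of $P^G$. For $w\in X$ we have $g(v_nw)=(gv)_nw$. Hence the $V$-submodule $V\cdot X$ of Lemma \ref{basic} 1) is $G$-stable, and $\pi(v_nw)=(\pi v)_nw\in X$. So $(V\cdot X)^G=X$.

Conversely, let $Q$ be a $G$-stable $V$-submodule. Since $\pi Q=Q^G\subset V\cdot Q^G$, the operator $\pi$ is zero on the $(V,G)$-module $Q/(V\cdot Q^G)$. By Lemma \ref{key} this module is zero. So $V\cdot Q^G=Q$.
\end{proof}

\section{The dual pair}

In this section we recall the action of $A_\alpha(G,\cS)$ defined in [DY] and prove the duality theorem.

For a $V$-module $M$ and $g\in G$, let $M\circ g$ be the space $M$ with vertex operators $Y_M(gv,z)$. Let $\cS$ be a finite set of inequivalent irreducible $V$-modules which is \emph{$G$-stable}: for $M\in\cS$ and $g\in G$, the module $M\circ g$ is isomorphic to a member of $\cS$, denoted $Mg$. Then $\cS$ is a right $G$-set. Choose linear isomorphisms $\phi_M(g):M\to Mg^{-1}$ with $\phi_M(1)=1$ and
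\[
\phi_M(g)Y_M(v,z)=Y_{Mg^{-1}}(gv,z)\phi_M(g)\qquad(v\in V).
\]
By Schur's lemma there are $\alpha_M(g,h)\in\C^*$ such that
\begin{equation}\label{phi}
\phi_{Mh^{-1}}(g)\phi_M(h)=\alpha_M(g,h)\phi_M(gh).
\end{equation}
Bracketing a product of three of these maps in its two ways gives (\ref{cocycle}), so the algebra $A=A_\alpha(G,\cS)$ is defined. By (\ref{phi}) it acts on
\[
\M=\bigoplus_{M\in\cS}M,
\]
where $g\otimes e(M)$ acts as $\phi_M(g)$ on $M$ and as zero on the other summands. In particular $e(M)$ is the projection onto $M$, and
\begin{equation}\label{equiv}
\bar g\,Y_\M(v,z)=Y_\M(gv,z)\,\bar g .
\end{equation}
Thus $V$ commutes with $\C\cS$, and $V^G$ commutes with $A$. For an $A$-module $W$, the rule $v_nf=v_n\circ f$ therefore gives an action of $V$ on $\Hom_{\C\cS}(W,\M)$ and an action of $V^G$ on $\Hom_A(W,\M)$.

\begin{prop}\label{lattice}
Let $W$ be a finite dimensional $A$-module. Then $\Hom_A(W,\M)$ is a $V^G$-module, and
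\[
K\mapsto\{f\in\Hom_A(W,\M)\mid f(K)=0\}
\]
is a bijection from the $A$-submodules of $W$ to the $V^G$-submodules of $\Hom_A(W,\M)$.
\end{prop}

\begin{proof}
Consider the $V$-module
\[
P=\Hom_{\C\cS}(W,\M)=\bigoplus_{M\in\cS}(e(M)W)^*\otimes M .
\]
By Lemma \ref{conj} and (\ref{equiv}) it is a $(V,G)$-module, and its $V^G$-submodule $P^G$ equals $\Hom_A(W,\M)$.

A $\C\cS$-submodule $K$ of $W$ is a direct sum of arbitrary subspaces $K_M\subset e(M)W$. The space $K^\perp=\{f\in P\mid f(K)=0\}$ equals $\bigoplus_MU'_M\otimes M$, where $U'_M$ is the annihilator of $K_M$ in $(e(M)W)^*$. So by Lemma \ref{schur}, $K\mapsto K^\perp$ is a bijection from the $\C\cS$-submodules of $W$ to the $V$-submodules of $P$.

Since $g\cdot K^\perp=(\bar gK)^\perp$, the submodule $K^\perp$ is $G$-stable exactly when $\bar gK=K$ for all $g$, that is, when $K$ is an $A$-submodule. Now compose with the bijection $Q\mapsto Q^G$ of Theorem \ref{descent}.
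\end{proof}

We can now prove the main theorem of [DY]. Let $M^j$ ($j\in J$) represent the orbits of $G$ on $\cS$, and let $G_j$ be the stabilizer of $M^j$. We use the notation of Section 2 with $s_j=M^j$. Thus the $W_\lambda$ ($\lambda\in\Lambda_j$) are the simple modules for $S(M^j)=\C^{\alpha_{M^j}}[G_j]$, and the induced modules $W_{j,\lambda}$ are the simple $A$-modules. Set
\[
M^j_\lambda=\Hom_{S(M^j)}(W_\lambda,M^j).
\]

\begin{thm}\label{main}
There is an isomorphism
\[
\M\cong\bigoplus_{j\in J,\ \lambda\in\Lambda_j}W_{j,\lambda}\otimes M^j_\lambda
\]
which respects the actions of both $A_\alpha(G,\cS)$ and $V^G$. Furthermore:

1) For all $j\in J$ and $\lambda\in\Lambda_j$, the $V^G$-module $M^j_\lambda$ is nonzero and irreducible.

2) $M^{j_1}_{\lambda_1}\cong M^{j_2}_{\lambda_2}$ as $V^G$-modules exactly when $(j_1,\lambda_1)=(j_2,\lambda_2)$.

In other words, $A_\alpha(G,\cS)$ and $V^G$ act on $\M$ as a dual pair.
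\end{thm}

\begin{proof}
By (\ref{adj}) we may identify $M^j_\lambda$ with $\Hom_A(W_{j,\lambda},\M)$. The identification is natural, so it respects $V^G$. By Proposition \ref{simple} the evaluation map $\bigoplus W_{j,\lambda}\otimes M^j_\lambda\to\M$ is the isotypic decomposition of the $A$-module $\M$, and it commutes with both actions.

1) The $A$-module $W_{j,\lambda}$ has exactly two submodules. By Proposition \ref{lattice} so does the $V^G$-module $M^j_\lambda$. It is therefore nonzero and irreducible.

2) If $(j_1,\lambda_1)\ne(j_2,\lambda_2)$, then $W_{j_1,\lambda_1}\oplus W_{j_2,\lambda_2}$ has exactly four submodules. By Proposition \ref{lattice} so does $M^{j_1}_{\lambda_1}\oplus M^{j_2}_{\lambda_2}$. They must be zero, the two summands and the whole module. The graph of an isomorphism $M^{j_1}_{\lambda_1}\to M^{j_2}_{\lambda_2}$ would be a fifth.
\end{proof}

Every irreducible $V$-module $M$ belongs to a finite $G$-stable set, namely a set of representatives for the modules $M\circ g$. Hence $M$ is a finite direct sum of irreducible $V^G$-modules, and the duality for a single module [DY, Theorem 6.1] is a special case of Theorem \ref{main}. Taking $\cS=\{V\}$ and $\phi_V(g)=g$ gives the theorem of [DLM] for finite groups.

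We close with a comment on the grading, which was needed only for Schur's lemma. By Lemma \ref{basic} 1) an irreducible weak $V$-module has countable dimension over $\C$, so Schur's lemma holds for it too. The same proof therefore applies when $\cS$ consists of irreducible weak modules, a case of the theorem obtained in [DRY].

\end{document}
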